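\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\let\Re\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\vect}{vec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\str}{stretch}
\DeclareMathOperator{\spr}{spread}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DS}{\mathbb{D}}
\newcommand{\MU}{\mathbb{U}}

\begin{document}
\title{Mixed unitary threshold of unital quantum channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birkhoff's theorem fails for quantum channels: a unital channel on $n\times n$ matrices need not be a mixture of unitary conjugations. Watrous showed that it becomes one when it is mixed with the completely depolarizing channel and retains weight at most $1/(n^2-1)$. We determine the asymptotics of the largest weight $p_n$ that works for all unital channels: $1/p_n=\log n+O(\log\log n)$. We also show that no dependence on the dimension remains if negative weights are allowed: every unital channel equals $4\Psi_+-3\Psi_-$ for two mixed unitary channels $\Psi_\pm$. Thus the Mendl--Wolf negativity is at most $3$ in every dimension, and this bound cannot be lowered below $1$. Our approach extends the symmetric Grothendieck inequality of Friedland and Lim from the torus to the unitary group. As an application, we obtain approximation bounds for the semidefinite relaxation of indefinite quadratic programs over unitary matrices.
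\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Birkhoff's theorem states that every doubly stochastic matrix is a convex combination of permutation matrices. The quantum counterpart of a doubly stochastic matrix is a \emph{unital channel}, i.e., a map on $\C^{n\times n}$ of the form
\begin{equation}\label{eq:kraus}
\Phi(Y)=\sum_{j=1}^m A_jYA_j^*,\qquad \sum_{j=1}^m A_j^*A_j=\sum_{j=1}^m A_jA_j^*=I.
\end{equation}
It is called \emph{mixed unitary} if it is a convex combination of maps $Y\mapsto UYU^*$ with $U$ unitary. We denote the unital channels by $\DS^n$ and the mixed unitary ones by $\MU^n$. These compact convex sets coincide for $n=2$ and differ for every $n\ge3$ \cite{LS,Tregub}. The difference persists under tensor powers \cite{HM2}, and membership in $\MU^n$ is NP-hard to decide \cite{LW}. This article is about how much larger $\DS^n$ is than $\MU^n$.

\subsection{Mixed unitary threshold}

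Let $\Omega(Y)=\tr(Y)I/n$ be the completely depolarizing channel. It is the Haar average of the unitary conjugations and so lies in $\MU^n$. Define the \emph{mixed unitary threshold}
\[
p_n\coloneqq\max\{p\in[0,1] : p\Phi+(1-p)\Omega\in\MU^n\ \text{for all}\ \Phi\in\DS^n\}.
\]
In other words, $1-p_n$ is the amount of depolarizing noise that restores Birkhoff's theorem. Watrous \cite{Watrous} proved that
\begin{equation}\label{eq:watrous}
p_n\ge \frac{1}{n^2-1}.
\end{equation}
His theorem has since been extended to other centers than $\Omega$ \cite{KLPR} and to a smaller class than $\MU^n$ \cite{BDS}, but the size of $p_n$ has remained undetermined. We know of no earlier improvement on the order of \eqref{eq:watrous}. Our main result, proved in Section~\ref{sec:threshold}, is that
\begin{equation}\label{eq:main}
\frac{1}{p_n}=\log n+O(\log\log n),
\end{equation}
where the logarithm is natural. For a system of $k$ qubits, \eqref{eq:watrous} allows a weight of about $4^{-k}$, whereas the true threshold is asymptotic to $1/(k\log 2)$.

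\subsection{Negativity}

Mendl and Wolf \cite{MW} showed that every unital channel is an \emph{affine} combination of unitary conjugations. They proposed to measure the failure of Birkhoff's theorem by the \emph{negativity}
\[
\nu(\Phi)\coloneqq\min\{\nu\ge0 : \Phi=(1+\nu)\Psi_+-\nu\Psi_-,\ \Psi_\pm\in\MU^n\},
\]
and computed it for orthogonally covariant channels. For a general channel, \eqref{eq:watrous} gives $\nu(\Phi)\le n^2-2$, and \eqref{eq:main} improves this to a logarithmic bound. In Section~\ref{sec:SGI} we will see that the negativity does not grow with the dimension at all:
\begin{equation}\label{eq:neg}
1\le\sup_{n\in\mathbb{N}}\,\sup_{\Phi\in\DS^n}\nu(\Phi)\le3.
\end{equation}
We have not determined the exact value of this supremum.

\subsection{Symmetric Grothendieck inequality}

Our starting point is the inequality of Friedland and Lim \cite{FL}: for every Hermitian matrix $(a_{ij})$, positive semidefinite or not,
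\begin{equation}\label{eq:FL}
\max_{\lVert x_i\rVert=1}\Bigl\lvert\sum\nolimits_{i,j}a_{ij}\langle x_i,x_j\rangle\Bigr\rvert\le\Bigl(\frac8\pi-1\Bigr)\max_{\lvert\delta_i\rvert=1}\Bigl\lvert\sum\nolimits_{i,j}a_{ij}\bar\delta_i\delta_j\Bigr\rvert.
\end{equation}
Channels are not discussed in \cite{FL}. However, Schur multiplication by a correlation matrix is a unital channel, and it is a unitary conjugation if the matrix has rank one. By duality, \eqref{eq:FL} implies that these channels have negativity at most $4/\pi-1$.

We take three ideas from \cite{FL}. The first is to seek a Grothendieck inequality for \emph{indefinite} forms with the \emph{same} variable in both arguments, since such forms are what separate a channel from $\MU^n$. The second is that the ball may replace the sphere once the diagonal of the form is removed; for us the two partial traces play the role of the diagonal. The third is to round a Gaussian vector and then undo the rounding error exactly with a convergent series. In \cite{FL} this is the power series of an inverse function. For noncommuting $A_j$ the rounding is not described by a scalar function, and we use a geometric series of channels, or a corresponding extremal argument.

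The noncommutative Grothendieck inequality of Pisier \cite{Pisier} and Haagerup \cite{Haagerup} (see also \cite{NRV}) does not by itself give \eqref{eq:neg}. It is bilinear, so it expresses $\Phi$ through maps $Y\mapsto UYV^*$, and polarization leads to contractions that are not unitary. Likewise, Nemirovski \cite{Nem} and So \cite{So} studied indefinite forms on the set of contractions, where an $O(\log n)$ relaxation bound is known \cite{So}. The passage from contractions to unitaries is the main new step here. It is carried out in Proposition~\ref{prop:contraction} at the cost of a constant factor, and in Proposition~\ref{prop:completion} at no cost to first order.

Several other ingredients are borrowed. Truncated Gaussians were used by Rietz \cite{Rietz} to bound the Grothendieck constant, and Haagerup and Musat \cite{HM1} combined truncation of matrices with a geometric series. Our examples for sharpness in \eqref{eq:main} are related to the commutative examples with logarithmic gap in \cite{AMMN,NRT}, and the lower bound in \eqref{eq:neg} uses matrices of Haagerup and Itoh \cite{HI}.

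\subsection*{Notations}

For $X\in\C^{n\times n}$, we write $\lVert X\rVert$ for the operator norm, $\lVert X\rVert_2$ for the Frobenius norm, $\lvert X\rvert=(X^*X)^{1/2}$, and $\Ad_X(Y)=XYX^*$. A \emph{contraction} is a matrix with $\lVert X\rVert\le1$. The letter $U$ always denotes a unitary matrix, and $y_+=\max(y,0)$.

All maps in this article lie in the real span of the maps $\Ad_X$. Let $\vect(X)\in\C^{n^2}$ list the entries of $X$ row by row. The assignment $J(\Ad_X)=\vect(X)\vect(X)^*$ extends to a linear isomorphism from this span to the Hermitian $n^2\times n^2$ matrices, under which completely positive maps correspond to positive semidefinite matrices \cite{Choi}. We write $\Psi\preceq\Phi$ if $\Phi-\Psi$ is completely positive.

A Hermitian $H\in\C^{n^2\times n^2}$ defines a \emph{Hermitian form} $Q(X,Y)=\vect(X)^*H\vect(Y)$. We put
\[
Q(X)\coloneqq Q(X,X),\qquad Q[\Phi]\coloneqq\tr\bigl(HJ(\Phi)\bigr),
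\]
so that $Q[\Ad_X]=Q(X)$. Every real linear functional on our space of maps arises in this way.

For Hermitian $A,B\in\C^{n\times n}$, let $\Lambda_{A,B}(Y)\coloneqq\tr(BY)A$. Then
\[
J(\Lambda_{A,B})=A\otimes\overline B,\qquad \Lambda_{uu^*,vv^*}=\Ad_{uv^*},\qquad \Lambda_{I,I}=n\Omega,
\]
and $\Lambda_{A,B}\succeq0$ whenever $A,B\succeq0$. Lastly, $\DS^n_\le$ is the compact convex set obtained by relaxing the conditions in \eqref{eq:kraus} to $\sum_jA_j^*A_j\preceq I$ and $\sum_jA_jA_j^*\preceq I$.

\section{Hermitian forms on the unitary group}\label{sec:forms}

In analogy with \cite{FL}, we attach to a Hermitian form $Q$ the quantities
\begin{align*}
\lVert Q\rVert_\theta&\coloneqq\max_U\,\lvert Q(U)\rvert, &
\lVert Q\rVert_\gamma&\coloneqq\max_{\Phi\in\DS^n}\lvert Q[\Phi]\rvert,\\
\lVert Q\rVert_\Theta&\coloneqq\max_{\lVert F\rVert\le1}\lvert Q(F)\rvert, &
\lVert Q\rVert_\Gamma&\coloneqq\max_{\Phi\in\DS^n_\le}\lvert Q[\Phi]\rvert,
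\end{align*}
and
\[
\str(Q)\coloneqq\max_UQ(U)-\min_UQ(U).
\]
A nonzero form may vanish on all unitaries, so $\lVert Q\rVert_\Theta$ cannot be bounded by $\str(Q)$ without some normalization. We call $Q$ \emph{centered} if $Q[\Lambda_{A,I}]=Q[\Lambda_{I,A}]=0$ for all Hermitian $A$. In particular, a centered form has $Q[\Omega]=0$.

\begin{lemma}\label{lem:center}
For every Hermitian form $Q$ there is a centered form $Q_0$ such that
\[
Q_0[\Phi]=Q[\Phi]-Q[\Omega]\qquad\text{for all}\ \Phi\in\DS^n.
\]
\end{lemma}
\begin{proof}
Subtract from the matrix of $Q$ its orthogonal projection onto the real subspace of matrices $A\otimes I+I\otimes\overline B$ with $A,B$ Hermitian. The resulting form $Q_0$ is centered. The subtracted form is $X\mapsto\tr(AXX^*)+\tr(BX^*X)$ for some $A,B$, and has the value $\tr A+\tr B$ at every $\Phi\in\DS^n$. Taking $\Phi=\Omega$ shows that this value is $Q[\Omega]$.
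\end{proof}

\begin{proposition}\label{prop:contraction}
If $Q$ is centered, then $\lVert Q\rVert_\Theta\le\frac54\str(Q)$.
\end{proposition}
\begin{proof}
Let $q_+=\max_UQ(U)$ and $q_-=-\min_UQ(U)$. Both are nonnegative as $Q[\Omega]=0$.

\underline{\textsc{Case I}: partial isometries.}\; We claim that $\lvert Q(V)\rvert\le q_++q_-$ for any partial isometry $V$. This is clear if its rank $k$ is $0$ or $n$, so let $0<k<n$, $P=VV^*$, and $P'=V^*V$. Let $W$ be a Haar random isometry from $\im P'$ onto $\im P$, and $W'$ an independent one from $\ker P'$ onto $\ker P$, both extended by zero. They have mean zero, and
\[
\E\Ad_W=\frac1k\Lambda_{P,P'},\qquad \E\Ad_{W'}=\frac1{n-k}\Lambda_{I-P,I-P'}.
\]
As $Q$ is centered, $Q[\Lambda_{I-P,I-P'}]=Q[\Lambda_{P,P'}]\eqqcolon\kappa$. Both $W+W'$ and $V+W'$ are unitary, so
\[
\frac{\kappa}{k}+\frac{\kappa}{n-k}\ge-q_-,\qquad Q(V)+\frac{\kappa}{n-k}\le q_+.
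\]
The first inequality gives $\kappa/(n-k)\ge-kq_-/n\ge-q_-$, and the second then gives $Q(V)\le q_++q_-$. Applying this to $-Q$ proves the claim.

\underline{\textsc{Case II}: general contractions.}\; Let $F=\sum_is_iu_iv_i^*$ be a singular value decomposition with $s_i\in[0,1]$. Take independent random variables $b_i\in\{0,1\}$ and $c_i\in\{-1,0,1\}$ with $\E b_i=s_i$, $\E c_i=0$, and $\E c_i^2=4s_i(1-s_i)$. The variance of $b_i$ is $s_i(1-s_i)$, and hence
\[
Q(F)=\E\, Q\Bigl(\sum\nolimits_ib_iu_iv_i^*\Bigr)-\frac14\,\E\, Q\Bigl(\sum\nolimits_ic_iu_iv_i^*\Bigr).
\]
Both sums are partial isometries, so Case~I applies.
\end{proof}

\section{Gaussian sums of matrices}\label{sec:gauss}

Given $\Phi=\sum_{j=1}^m\Ad_{A_j}\in\DS^n_\le$, its \emph{Gaussian sum} is
\[
Z\coloneqq\sum_{j=1}^mg_jA_j,
\]
where the $g_j$ are independent standard complex Gaussians, $\E\lvert g_j\rvert^2=1$. Thus $\E\Ad_Z=\Phi$. The following moment bound is known \cite{Buchholz,HT}; we include the short proof.

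\begin{lemma}\label{lem:moments}
For every $k\in\mathbb{N}$, we have $\E(Z^*Z)^k\preceq k!\,I$ and $\E(ZZ^*)^k\preceq k!\,I$.
\end{lemma}
\begin{proof}
By Wick's formula, either expectation is a sum of $k!$ terms, one for each way of pairing the factors $Z^*$ with the factors $Z$. In a given term $T$, each pair is replaced by $A_j^*$ and $A_j$ and summed over its own index $j$. It suffices to show that $\lVert T\rVert\le1$.

Attach a separate tensor factor $\C^m$ to each pair. If the left and right members of the pair are $B_j$ and $B_j^*$, replace them by $\sum_jB_j\otimes e_1e_j^*$ and $\sum_jB_j^*\otimes e_je_1^*$, acting as the identity on the factors of the other pairs. These are contractions because $\sum_jB_jB_j^*\preceq I$. The product of all $2k$ of them, in the original order, is $T\otimes(e_1e_1^*)^{\otimes k}$.
\end{proof}

\begin{corollary}\label{cor:tail}
Let $\Phi\in\DS^n$, $t\in\mathbb{N}$, and $\varepsilon=n\sqrt t\,e^{1-t}$. Let $Z_t=Z$ if $\lVert Z\rVert^2\le t$, and $Z_t=0$ otherwise. Then
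\[
\E Z_t^*Z_t\succeq(1-\sqrt{2\varepsilon})I,\qquad \E Z_tZ_t^*\succeq(1-\sqrt{2\varepsilon})I.
\]
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:moments} and Stirling's bound,
\[
\Prob(\lVert Z\rVert^2>t)\le t^{-t}\,\E\tr(Z^*Z)^t\le n\,t!\,t^{-t}\le\varepsilon.
\]
For a unit vector $v$ we have $\E\lVert Zv\rVert^2=1$ and $\E\lVert Zv\rVert^4\le\E\, v^*(Z^*Z)^2v\le2$. By Cauchy--Schwarz, the event $\lVert Z\rVert^2>t$ contributes at most $\sqrt{2\varepsilon}$ to $\E\lVert Zv\rVert^2$. The same argument applies to $Z^*$.
\end{proof}

\section{Symmetric Grothendieck inequality for the unitary group}\label{sec:SGI}

We now prove the noncommutative analogue of \eqref{eq:FL} and deduce \eqref{eq:neg} from it.

\begin{theorem}[Noncommutative symmetric Grothendieck inequalities]\label{thm:SGI}
Let $Q$ be any Hermitian form on $\C^{n\times n}$. Then
\begin{equation}\label{eq:Gamma}
\lVert Q\rVert_\Gamma\le\frac{12}5\lVert Q\rVert_\Theta,
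\end{equation}
and for every $\Phi\in\DS^n$,
\begin{equation}\label{eq:stretch}
\bigl\lvert Q[\Phi]-Q[\Omega]\bigr\rvert\le3\str(Q).
\end{equation}
In particular, $\lVert Q\rVert_\gamma\le7\lVert Q\rVert_\theta$.
\end{theorem}
\begin{proof}
Let $r=\lVert Q\rVert_\Gamma$. Changing the sign of $Q$ if necessary, choose $\Phi\in\DS^n_\le$ with $Q[\Phi]=r$. Its Gaussian sum $Z$ has $\E Q(Z)=r$. By the definition of $r$, for any random matrix $Y$ and $\eta>0$,
\begin{equation}\label{eq:self}
\E Y^*Y\preceq\eta I\quad\text{and}\quad\E YY^*\preceq\eta I\qquad\Longrightarrow\qquad\lvert\E Q(Y)\rvert\le\eta r.
\end{equation}
For $x\ge0$, put
\[
f(x)=\min(0.9x,1),\qquad h(x)=0.75x-f(x).
\]
Since $(y-1)_+\le4y^3/27$ for $y\ge0$, we have $f(x)\ge0.9x-0.108x^3$ and $(0.75x-1)_+\le x^3/16$. If $h(x)\le0$, then $\lvert h(x)\rvert\le0.15x$; otherwise $h(x)=0.75x-1$. Therefore
\begin{equation}\label{eq:scalar}
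xh(x)\le-0.15x^2+0.108x^4,\qquad h(x)^2\le0.0225x^2+x^6/256.
\end{equation}
For a singular value decomposition $Z=\sum_i\sigma_iu_iv_i^*$, let
\[
F=\sum\nolimits_if(\sigma_i)u_iv_i^*,\qquad R=\sum\nolimits_ih(\sigma_i)u_iv_i^*.
\]
Then $F=0.75Z-R$ is a contraction, $R^*R=h(\lvert Z\rvert)^2$, and $RR^*=h(\lvert Z^*\rvert)^2$. As $0.0225+6/256<0.046$, it follows from Lemma~\ref{lem:moments}, \eqref{eq:self}, and \eqref{eq:scalar} that
\[
\lvert\E Q(R)\rvert\le0.046\,r.
\]

It remains to bound the cross term $\kappa\coloneqq2\Re\E Q(Z,R)$. For $0<\epsilon<1$, \eqref{eq:scalar} gives
\[
\bigl(x+\epsilon h(x)\bigr)^2\le(1-0.3\epsilon)x^2+0.216\,\epsilon x^4+\epsilon^2h(x)^2.
\]
The coefficients on the right are positive, so Lemma~\ref{lem:moments} and \eqref{eq:self} apply to $Y=Z+\epsilon R$ and yield
\[
r+\epsilon\kappa+\epsilon^2\,\E Q(R)\le(1+0.132\,\epsilon+0.046\,\epsilon^2)\,r.
\]
Letting $\epsilon\to0$, we get $\kappa\le0.132\,r$. Hence
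\[
\lVert Q\rVert_\Theta\ge\E Q(F)=0.5625\,r-0.75\,\kappa+\E Q(R)\ge0.4175\,r\ge\frac5{12}\,r,
\]
which is \eqref{eq:Gamma}.

The centered form $Q_0$ of Lemma~\ref{lem:center} has the same stretch as $Q$. By \eqref{eq:Gamma} and Proposition~\ref{prop:contraction}, $\lVert Q_0\rVert_\Gamma\le\frac{12}5\cdot\frac54\str(Q)$, and \eqref{eq:stretch} follows. For the last statement, note that $\lvert Q[\Omega]\rvert\le\lVert Q\rVert_\theta$ and $\str(Q)\le2\lVert Q\rVert_\theta$.
\end{proof}

With the constant $4$ in place of $12/5$, the inequality \eqref{eq:Gamma} also follows from \cite{Haagerup} by polarization. It is \eqref{eq:stretch} that concerns unitary matrices, and its dual form is the following.

\begin{theorem}[Bounded negativity]\label{thm:neg}
For every $n\in\mathbb{N}$ and $\Phi\in\DS^n$, there exist $\Psi_+,\Psi_-\in\MU^n$ such that
\[
\Phi=4\Psi_+-3\Psi_-.
\]
On the other hand, if $k\in\mathbb{N}$ and $n=\binom{2k+1}{k}$, then some $\Phi\in\DS^n$ has $\nu(\Phi)\ge k/(k+1)$.
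\end{theorem}
\begin{proof}
The support function of the compact convex set $\MU^n-\MU^n$ is $Q\mapsto\str(Q)$. So \eqref{eq:stretch} and the separation theorem give $\Phi-\Omega=3(\Psi-\Psi_-)$ with $\Psi,\Psi_-\in\MU^n$. Take $\Psi_+=(\Omega+3\Psi)/4$.

By \cite[Theorem~1.1]{HI}, for $m=2k+1$ and $n=\binom mk$ there are $A_1,\dots,A_m\in\C^{n\times n}$ with
\[
\sum\nolimits_jA_j^*A_j=\sum\nolimits_jA_jA_j^*=(k+1)I
\]
such that every nonzero element of their span $E$ is a multiple of a partial isometry of rank $n(k+1)/m$. Let $\Phi=(k+1)^{-1}\sum_j\Ad_{A_j}$, let $\Pi$ be the orthogonal projection of $\C^{n\times n}$ onto $E$, and let $Q(X)=\lVert\Pi X\rVert_2^2/n$. Then $Q[\Phi]=1$, while
\[
0\le Q(U)=\max_{0\ne Y\in E}\frac{\lvert\tr(Y^*U)\rvert^2}{n\lVert Y\rVert_2^2}\le\max_{0\ne Y\in E}\frac{(\tr\lvert Y\rvert)^2}{n\lVert Y\rVert_2^2}=\frac{k+1}{2k+1}.
\]
Hence $1\le\bigl(1+\nu(\Phi)\bigr)(k+1)/(2k+1)$, as required.
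\end{proof}

\section{Mixed unitary threshold with sharp constant}\label{sec:threshold}

Proposition~\ref{prop:contraction} uses both extremes of $Q$ on the unitary group, which is why Theorem~\ref{thm:neg} has a negative weight. To prove \eqref{eq:main} we need a one-sided substitute that does not lose a constant factor.

\subsection{From contractions to unitaries}

Given a contraction $F$, we will construct a random unitary with mean $F$ whose fluctuation is spread almost evenly over all matrix entries. In the singular bases of $F$, it is block diagonal with respect to a random partition into triples and a few quadruples. Triples are useful because the diagonal of a $3\times3$ orthogonal matrix $(w_{ij})$ determines each sum $w_{ij}^2+w_{ji}^2$.

We use a theorem of Horn \cite{Horn}: a vector $(s_1,\dots,s_k)\in[0,1]^k$ is the diagonal of a real orthogonal matrix provided that
\begin{equation}\label{eq:horn}
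1-s_i\le\sum\nolimits_{j\ne i}(1-s_j),\qquad i=1,\dots,k.
\end{equation}
Let $\chi$ be the indicator function of $(\frac12,1]$, and put $\psi(s)\coloneqq s^2-5\chi(s)$ for $s\in[0,1]$.

\begin{proposition}\label{prop:completion}
Let $F\in\C^{n\times n}$ be a contraction, and let
\[
\tau=\frac{\tr F^*F}{n},\qquad \delta=\frac{\tr\chi(\lvert F\rvert)+2}{n}.
\]
Then there exists $\Psi\in\MU^n$ such that
\begin{equation}\label{eq:completion}
\Psi\preceq\Ad_F+(1+\tau+21\delta)\,\Omega-\frac1n\Lambda_{\psi(\lvert F^*\rvert),I}-\frac1n\Lambda_{I,\psi(\lvert F\rvert)}.
\end{equation}
\end{proposition}
\begin{proof}
Write $F=\sum_{i=1}^ns_iu_iv_i^*$ with orthonormal bases $(u_i)$, $(v_i)$ and $s_i\in[0,1]$. The right side of \eqref{eq:completion} equals
\[
\Ad_F+\frac1n\sum_{i=1}^n\sum_{j=1}^nc_{ij}\Ad_{u_iv_j^*},\qquad c_{ij}\coloneqq1+\tau+21\delta-\psi(s_i)-\psi(s_j).
\]
Since $\psi\le\frac14$, we have $c_{ij}\ge\frac12+21\delta>0$. If $\delta>1/10$, then all $c_{ij}\ge1$ and we may take $\Psi=\Omega$. So assume that $\delta\le1/10$.

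Call an index $i$ \emph{small} if $s_i\le\frac12$ and \emph{large} otherwise. The number $n'$ of small indices satisfies $n'-2=(1-\delta)n$. Put the small indices in a uniformly random order and cut the list into $\lfloor n'/3\rfloor\ge0.3n$ triples. The large indices and the leftover small ones, of which there are at most two, number at most $\delta n\le0.1n$ in total. Adjoin them to the first triples in the list, one to each. We obtain a random partition of $\{1,\dots,n\}$ into blocks of size three or four, whose distribution is invariant under permutations of the small indices.

Every index shares its block with at least two other indices that are small, so \eqref{eq:horn} holds in each block. For each block, choose a real orthogonal matrix with the corresponding $s_i$ on its diagonal. Let $W=(w_{ij})$ be the resulting block diagonal matrix or its transpose, with probability $\frac12$ each. Let $z_1,\dots,z_n$ be uniform on the unit circle, independent of each other and of $W$. Then
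\[
U\coloneqq\sum_{i=1}^n\sum_{j=1}^nz_i\bar z_jw_{ij}\,u_iv_j^*=F+\sum_{i\ne j}z_i\bar z_jw_{ij}\,u_iv_j^*
\]
is unitary. The random variables $1$ and $z_i\bar z_j$, $i\ne j$, are orthonormal, and so
\[
\Psi\coloneqq\E\Ad_U=\Ad_F+\sum_{i\ne j}\E(w_{ij}^2)\Ad_{u_iv_j^*}.
\]
It remains to check that $n\,\E(w_{ij}^2)\le c_{ij}$ for $i\ne j$.

\underline{\textsc{Case I}: $i$ or $j$ is large.}\; Two large indices never share a block, and a large and a small index do so with probability $3/n'\le4/n$. As $\psi\le-4$ on $(\frac12,1]$, we have $c_{ij}\ge4$.

\underline{\textsc{Case II}: $i$ and $j$ are small.}\; Suppose that $\{i,j,l\}$ is a block. Adding the squared norms of rows $i,j$ and columns $i,j$ of $W$, and subtracting those of row $l$ and column $l$, we find that
\[
w_{ij}^2+w_{ji}^2=1-s_i^2-s_j^2+s_l^2.
\]
Because of the random transposition, the conditional expectation of $w_{ij}^2$ is half of this. Any three given small indices form a block with probability at most
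\[
\frac{n'}{3}\binom{n'}{3}^{-1}=\frac{2}{(n'-1)(n'-2)}\le\frac{2}{(1-\delta)^2n^2}.
\]
Since $1-s_i^2-s_j^2\ge0$, the blocks of size three contribute to $n\,\E(w_{ij}^2)$ at most
\[
\frac{1}{(1-\delta)^2n}\sum_{l=1}^n(1-s_i^2-s_j^2+s_l^2)=\frac{1-s_i^2-s_j^2+\tau}{(1-\delta)^2}\le1-s_i^2-s_j^2+\tau+6\delta,
\]
where we used $(1-\delta)^{-2}\le1+3\delta$ and $\tau\le1$. The blocks of size four contain at most $6\delta n$ unordered pairs in all. So $i$ and $j$ share such a block with probability at most $6\delta n/\binom{n'}2\le15\delta/n$. Altogether,
\[
n\,\E(w_{ij}^2)\le1-s_i^2-s_j^2+\tau+21\delta=c_{ij}.\qedhere
\]
\end{proof}

\subsection{Inverting the rounding}

Proposition~\ref{prop:completion} provides only an inequality. The next lemma turns it into an identity: the defect is a multiple of another unital channel, which may be rounded in its turn.

\begin{lemma}\label{lem:invert}
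Let $0<p<\lambda\le1$. Suppose that for every $\Phi\in\DS^n$ there exists $\Psi\in\MU^n$ with $\Psi\preceq\lambda\Phi+(1-p)\Omega$. Then $p_n\ge p$.
\end{lemma}
\begin{proof}
Let $\Phi_0\in\DS^n$. Given $\Phi_k\in\DS^n$, choose $\Psi_k$ as in the hypothesis and set
\[
\Phi_{k+1}\coloneqq\frac{\lambda\Phi_k+(1-p)\Omega-\Psi_k}{\lambda-p}.
\]
This map is completely positive, unital, and trace preserving, so it lies in $\DS^n$. With $\rho=1-p/\lambda\in(0,1)$, the definition may be rewritten as
\[
p(\Phi_k-\Omega)=(1-\rho)(\Psi_k-\Omega)+\rho\,p(\Phi_{k+1}-\Omega).
\]
As $\DS^n$ is bounded, iteration gives
\[
p\Phi_0+(1-p)\Omega=(1-\rho)\sum_{k=0}^\infty\rho^k\Psi_k.
\]
The right side belongs to the closed convex set $\MU^n$.
\end{proof}

\begin{theorem}[Mixed unitary threshold]\label{thm:lower}
As $n\to\infty$,
\[
\frac1{p_n}\le\log n+3\log\log n+O(1).
\]
Furthermore, $1/p_n\le15\log n$ for all $n\ge10^4$.
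\end{theorem}
\begin{proof}
Let $\Phi\in\DS^n$, and let $t$, $\varepsilon$, $Z_t$ be as in Corollary~\ref{cor:tail}. For $0<\lambda\le1/t$, the random matrix $F=\sqrt\lambda\,Z_t$ is a contraction with $\E\Ad_F\preceq\lambda\Phi$. Let $\xi\ge0$ be a number, independent of $\Phi$, such that
\[
\E\chi(\lvert F\rvert)\preceq\xi I,\qquad\E\chi(\lvert F^*\rvert)\preceq\xi I.
\]
In the notation of Proposition~\ref{prop:completion}, we then have $\E\tau\le\lambda$, $\E\delta\le\xi+2/n$, and
\[
\E\psi(\lvert F\rvert),\ \E\psi(\lvert F^*\rvert)\succeq\bigl(\lambda(1-\sqrt{2\varepsilon})-5\xi\bigr)I.
\]
The right side of \eqref{eq:completion} is a bounded Borel function of $F$. Its values lie in the sum of $\MU^n$ and the cone of completely positive maps. This sum is closed and convex, so it also contains the expectation. Hence some $\Psi\in\MU^n$ satisfies $\Psi\preceq\lambda\Phi+(1-p)\Omega$, where
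\begin{equation}\label{eq:p}
p=\lambda(1-2\sqrt{2\varepsilon})-31\xi-\frac{42}n.
\end{equation}
By Lemma~\ref{lem:invert}, $p_n\ge p$ whenever $p>0$.

For the first statement, take $t=\lceil\log n+3\log\log n\rceil$ and $\lambda=1/t$. Then $\varepsilon=O(t^{-5/2})$. Since $\chi(s)\le16s^4$, Lemma~\ref{lem:moments} allows $\xi=32/t^2$. So $p=1/t-O(1/t^2)$, and $1/p_n\le t+O(1)$.

For the second, take $t=\lceil2\log n\rceil$ and $\lambda=1/(4t)$. Then $\lVert F\rVert\le\frac12$ and we may set $\xi=0$. For $n\ge10^4$, we have $2\sqrt{2\varepsilon}\le0.1$, $t\le2.11\log n$, and $42/n\le0.039/\log n$. Now \eqref{eq:p} gives $p\ge0.067/\log n>1/(15\log n)$.
\end{proof}

\subsection{Sharpness}

The leading constant in Theorem~\ref{thm:lower} cannot be improved, even if one considers only Schur multipliers.

\begin{theorem}\label{thm:upper}
For all sufficiently large $n$,
\[
\frac1{p_n}\ge\log n-5\log\log n-4.
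\]
\end{theorem}
\begin{proof}
Let $m=\lceil\log^2n\rceil$, $t=\log n-5\log\log n$, and $c=\sqrt{t/m}-1/m>0$. Take the $\lfloor n/m\rfloor$ unit vectors of Lemma~\ref{lem:cover} and repeat each at least $m$ times, to form a list $x_1,\dots,x_n\in\C^m$. Then for every $w\in\C^m$,
\begin{equation}\label{eq:cover}
\lvert x_i^*w\rvert\ge c\lVert w\rVert\qquad\text{for at least $m$ indices $i$}.
\end{equation}
The matrix $X\in\C^{n\times m}$ with rows $x_i^*$ therefore has rank $m$. Let
\[
\Phi=\sum_{k=1}^m\Ad_{\diag(Xe_k)}\in\DS^n,
\]
which is Schur multiplication by $XX^*$. Put $p=p_n$ and write $p\Phi+(1-p)\Omega=\E\Ad_U$ for a random unitary $U$. Let $u\in\C^n$ be the diagonal of $U$, so that $\lvert u_i\rvert\le1$. Applying both sides to $e_ie_j^*$ and comparing the $(i,j)$th entries gives
\[
\E uu^*=pXX^*+\frac{1-p}{n}I.
\]
Decompose $u=Xw+y$ with $w=(X^*X)^{-1}X^*u$ and $y\perp\im X$. Then $\E ww^*\succeq pI$, and
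\[
\E\lVert w\rVert^2\ge pm,\qquad\E\lVert y\rVert^2=\frac{(1-p)(n-m)}{n}\le1.
\]
One of the indices in \eqref{eq:cover} has $\lvert y_i\rvert\le\lVert y\rVert/\sqrt m$. For this index,
\[
c\lVert w\rVert\le\lvert u_i-y_i\rvert\le1+\lVert y\rVert/\sqrt m.
\]
Taking $L^2$-norms, we obtain $c\sqrt{pm}\le1+1/\sqrt m$. Since $t\le\sqrt m$, it follows that
\[
\frac1p\ge\frac{(\sqrt t-1/\sqrt m)^2}{(1+1/\sqrt m)^2}\ge(t-2)\Bigl(1-\frac2{\sqrt m}\Bigr)\ge t-4.\qedhere
\]
\end{proof}

Theorems~\ref{thm:lower} and \ref{thm:upper} together establish \eqref{eq:main}. They do not determine the second-order term of $1/p_n$.

\section{Applications}\label{sec:apps}

For a Hermitian form $Q$, consider the quadratic program over the unitary group and its relaxation,
\[
q(Q)\coloneqq\max_UQ(U),\qquad r(Q)\coloneqq\max_{\Phi\in\DS^n}Q[\Phi].
\]
The second is a semidefinite program in the variable $J(\Phi)$. Constant-factor guarantees for such relaxations are known for bilinear and for positive semidefinite objectives \cite{CP,NRV}. For an indefinite form, a natural benchmark is $Q[\Omega]$, the mean value at a Haar random unitary. The corresponding problem on the discrete cube has a gap of order $\log n$ \cite{AMMN,CW,NRT}. On the unitary group we obtain the gap together with its leading constant.

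\begin{corollary}
For every Hermitian form $Q$ on $\C^{n\times n}$,
\[
q(Q)-Q[\Omega]\le r(Q)-Q[\Omega]\le\frac1{p_n}\bigl(q(Q)-Q[\Omega]\bigr).
\]
The factor $1/p_n=\log n+O(\log\log n)$ is the smallest possible.
\end{corollary}
\begin{proof}
The first inequality holds as $\MU^n\subseteq\DS^n$. By the separation theorem, $p\DS^n+(1-p)\Omega\subseteq\MU^n$ if and only if $p\,r(Q)+(1-p)Q[\Omega]\le q(Q)$ for all $Q$.
\end{proof}

The logarithm disappears if we ask for the length of the range of $Q$, as it does on the torus \cite{FL}. Put $\spr(Q)\coloneqq r(Q)+r(-Q)$, and note that $\str(Q)=q(Q)+q(-Q)$.

\begin{corollary}
For every $n\in\mathbb{N}$ and every Hermitian form $Q$ on $\C^{n\times n}$,
\[
\str(Q)\le\spr(Q)\le6\str(Q).
\]
\end{corollary}
\begin{proof}
The first inequality holds as $q\le r$. For the second, apply \eqref{eq:stretch} to a maximizer and a minimizer of $Q[\Phi]$ over $\DS^n$, and add the results.
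\end{proof}

\appendix

\section{Covering by random unit vectors}

The proof of Theorem~\ref{thm:upper} used the following standard covering argument.

\begin{lemma}\label{lem:cover}
Let $m=\lceil\log^2n\rceil$, $N=\lfloor n/m\rfloor$, and $t=\log n-5\log\log n$. If $n$ is sufficiently large, then there exist unit vectors $x_1,\dots,x_N\in\C^m$ such that for all $w\in\C^m$,
\[
\max_{1\le i\le N}\lvert x_i^*w\rvert\ge\Bigl(\sqrt{\frac tm}-\frac1m\Bigr)\lVert w\rVert.
\]
\end{lemma}
\begin{proof}
Choose $x_1,\dots,x_N$ independently and uniformly from the unit sphere of $\C^m$. For a fixed unit vector $w$, the variable $\lvert x_i^*w\rvert^2$ has the beta distribution with parameters $1$ and $m-1$. For large $n$ we have $0<t/m\le\frac12$ and $t^2\le m$, and so
\[
\Prob\Bigl(\lvert x_i^*w\rvert^2\ge\frac tm\Bigr)=\Bigl(1-\frac tm\Bigr)^{m-1}\ge e^{-t-t^2/m}\ge\frac{\log^5n}{en}.
\]
The sphere has a $(1/m)$-net of at most $(3m)^{2m}$ points. The probability that some point $w$ of the net has $\max_i\lvert x_i^*w\rvert^2<t/m$ is at most
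\[
\exp\Bigl(2m\log(3m)-\frac{N\log^5n}{en}\Bigr).
\]
The first term in the exponent is $O(\log^2n\log\log n)$ and the second is asymptotic to $(\log^3n)/e$. So this probability is less than $1$ for large $n$. Fix a choice with no such point of the net, and approximate an arbitrary unit vector by its nearest point in the net.
\end{proof}

\end{document}
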